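\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\om{\omega}
\newcommand\cL{\mathcal{L}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\PP{\mathbb{P}}

\begin{document}
\title{A short proof of Markett's form of the Sobolev-Laguerre differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Sobolev-Laguerre polynomials are orthogonal for the Laguerre weight with masses $M$ and $N$ attached to the value and the first derivative at the origin. For $\al\in\mathbb{N}_0$ they are eigenfunctions of a differential operator of order at most $4\al+10$, for which Markett found an elementary closed form. We give a short proof of his theorem that does not presuppose the existence of such an operator. Up to sign, the operator is the sum of the normalized Gram-Schmidt determinants. Each mass occupies a single row of these determinants, so the four components of the operator can be read off. To match them with Markett's expressions we need only basic Laguerre formulas, Vandermonde's convolution and Euler's integral.
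\end{abstract}

\section{Introduction}

Let $\al\in\mathbb{N}_0$ and $M,N\ge0$, and write $a=\al+1$ throughout. On the space $\PP$ of real polynomials consider the inner products
\begin{equation}
\begin{aligned}
(f,g)&=\frac1{\al!}\int_0^\infty f(x)g(x)\,x^\al e^{-x}\,dx,\\
\langle f,g\rangle&=(f,g)+Mf(0)g(0)+Nf'(0)g'(0).
\end{aligned}
\label{ip}
\end{equation}
The Sobolev-Laguerre polynomial $y_n=L_n^{\al,M,N}$ of Koekoek and Meijer \cite{KM} has degree $n$ and is $\langle\cdot,\cdot\rangle$-orthogonal to all polynomials of lower degree. Its normalization plays no role before Section 3. For $M=N=0$ it is the Laguerre polynomial $L_n^\al$, which satisfies
\[
\cL L_n^\al=-nL_n^\al,\qquad \cL=xD^2+(a-x)D,\qquad D=d/dx.
\]

J.~Koekoek, R.~Koekoek and Bavinck \cite{KKB} showed that
\begin{equation}
\big[\cL+M\cA+N\cB+MN\cC\big]y_n=-\big[n+M\la_n^A+N\la_n^B+MN\la_n^C\big]y_n
\label{de}
\end{equation}
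for certain differential operators $\cA,\cB,\cC$ of orders $2\al+4$, $2\al+8$, $4\al+10$ that do not depend on $n,M,N$. The eigenvalues are those of \cite[(1.5)]{Ma}. In binomial form they read
\begin{equation}
\begin{gathered}
\la_n^A=\binom{n+a}{a+1},\qquad
\la_n^B=\frac{a+1}{a}\binom{n+a}{a+3}+\frac1a\binom{n+a}{a+2},\\
\la_n^C=\frac1a\sum_{j=0}^{a+1}c_j\binom{n+a}{a+2+j},\qquad
c_j=\frac{(a+1+j)!}{(a+1-j)!\,j!\,(j+1)!}.
\end{gathered}
\label{ev}
\end{equation}

Markett \cite[Theorem 2.1]{Ma} replaced the hypergeometric coefficients of \cite{KKB} by the elementary expressions of Theorem \ref{main} below. His proof takes \eqref{de} from \cite{KKB} and checks that the new operators act correctly on certain components of $y_n$. For $\cB$ alone this involves 21 separate terms. The theorem can also be deduced from the symmetry established in \cite[Section 3]{Ma}. That route requires the boundary forms and boundary values of all four operators, and an identity between two ${}_3F_2$ series. A third route is the confluent limit of the more general Jacobi-Sobolev equation \cite{Ma24}.

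In Section 2 we begin with an operator that has the eigenfunctions $y_n$ by construction, namely a sum of bordered Gram determinants. Linearity in the first two rows splits it into four components. The $M$- and $MN$-components are then evaluated by inspection on the polynomials $xL_{n-1}^{\al+2}$, and the $N$-component is characterized by its diagonal and its skew part. Neither the results of \cite{KKB,Ma} nor an explicit formula for $y_n$ is used. In Section 3 we obtain Markett's symmetry theorem and his eigenvalue equations for the components as corollaries.

Several ingredients have earlier sources. The determinants are the classical ones of Gram-Schmidt orthogonalization \cite[Chapter II]{Sz}. That discrete Sobolev polynomials are eigenfunctions of an operator of possibly infinite order, affine in each mass and with eigenvalue increments given by reproducing kernels, goes back to Jung, Kwon and Yoon \cite{JKY} and, for two masses, to Bavinck \cite{Ba}. Propositions \ref{gram} and \ref{eig} are a determinantal version of that principle. Iliev \cite{Il} and Dur\'an and de la Iglesia \cite{DI} construct finite-order operators for more general Laguerre-Sobolev forms, in shapes different from Markett's. In \cite{DI} the eigenvalue increments are given by Casorati determinants. The evaluation of $\cA$ on $xL_{n-1}^{\al+2}$ is that of \cite[Corollary 2.2]{Ma17}. The splitting of $\cC$ into two sums also occurs in \cite{Ma}, and the skew part of $\cB$ is found there by integration by parts. All of these facts are proved below to the extent that we use them.

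\section{Determinantal proof of the Sobolev-Laguerre equation}

\begin{theorem}[Markett]\label{main}
Let $\al\in\mathbb{N}_0$, $M,N\ge0$ and $q_j=(\al+2-j)(\al+3+j)/(\al+2)$. Equation \eqref{de}, with the eigenvalues \eqref{ev}, holds for all $n\in\mathbb{N}_0$ with
\begin{align*}
\cA y&=\frac{(-1)^{\al+1}}{(\al+2)!}\,e^xx\,D^{\al+2}\big\{e^{-x}D^{\al+2}[x^{\al+1}y]\big\},\\
\cB y&=\frac{(-1)^\al e^x}{(\al+1)(\al+4)!}\Big(-(\al+2)\,x\,D^{\al+4}\big\{e^{-x}x^2D^{\al+4}[x^{\al+1}y]\big\}\\
&\qquad+(\al+4)\,x\,D^{\al+3}\big\{e^{-x}(x+2\al+4)D^{\al+3}[x^{\al+1}y]\big\}\\
&\qquad+(\al+1)(\al+3)(\al+4)\,D^{\al+2}\big\{e^{-x}(x+2\al+4)D^{\al+2}[x^{\al}y]\big\}\Big),\\
\cC y&=\sum_{j=0}^{\al+2}\frac{(-1)^{\al+j}c_j\,e^xx}{(\al+1)(\al+3+j)!}\,
D^{\al+3+j}\big\{e^{-x}x^j(x+q_j)D^{\al+3+j}[x^{\al+1}y]\big\}.
\end{align*}
\end{theorem}

From now on $\cA,\cB,\cC$ denote these expressions. We write $(z)_p=z(z+1)\cdots(z+p-1)$ and $E=1-D$, so that $e^xD^se^{-x}=(-E)^s$. We use the orthogonality of the Laguerre polynomials and the standard formulas (cf.\ \cite[Section 5.1]{Sz})
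\begin{equation}
\begin{gathered}
L_r^\gamma(0)=\binom{r+\gamma}{r},\qquad (L_r^\al,L_r^\al)=\binom{r+\al}{r},\\
DL_r^\gamma=-L_{r-1}^{\gamma+1}=-\sum_{i<r}L_i^\gamma,\qquad EL_r^\gamma=L_r^{\gamma+1},\\
D[x^\gamma L_r^\gamma]=(r+\gamma)x^{\gamma-1}L_r^{\gamma-1},\qquad
E[x^\gamma L_r^\gamma]=-(r+1)x^{\gamma-1}L_{r+1}^{\gamma-1},
\end{gathered}
\label{lag}
\end{equation}
together with Vandermonde's convolution in the form
\begin{equation}
\sum_{j\ge0}\binom{m}{j+1}\binom rj=\binom{m+r}{m-1},\qquad m\ge1,\ r\ge0.
\label{van}
\end{equation}

For $k\ge1$ let $G_k=\det\big((x^i,x^j)\big)_{0\le i,j<k}$. Given linear functionals $\ell_0,\dots,\ell_{k-1}$ on $\PP$, define
\begin{equation}
\Delta f=\frac1{G_k}
\begin{vmatrix}
\ell_0(1)&\cdots&\ell_0(x^{k-1})&\ell_0(f)\\
\vdots&&\vdots&\vdots\\
\ell_{k-1}(1)&\cdots&\ell_{k-1}(x^{k-1})&\ell_{k-1}(f)\\
1&\cdots&x^{k-1}&f
\end{vmatrix},
\qquad
\om=\frac{\det\big(\ell_i(x^j)\big)_{0\le i,j<k}}{G_k}.
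\label{det}
\end{equation}
Whatever the functionals are, the last column shows that
\begin{enumerate}
\item[(a)] $\Delta f=0$ if $\deg f<k$;
\item[(b)] $\deg(\Delta f-\om f)<k$ for every $f$;
\item[(c)] $\Delta f=\om f$ if $\ell_0(f)=\dots=\ell_{k-1}(f)=0$.
\end{enumerate}
Let $\Delta_k,\om_k$ belong to the functionals
\[
\ell_i(f)=\langle f,x^i\rangle=(f,x^i)+\delta_{i0}Mf(0)+\delta_{i1}Nf'(0).
\]
The mass $M$ occurs only in row $0$, and $N$ only in row $1$. Hence
\begin{equation}
\begin{aligned}
\Delta_k&=\Delta_k^0+M\Delta_k^A+N\Delta_k^B+MN\Delta_k^C,\\
\om_k&=1+M\om_k^A+N\om_k^B+MN\om_k^C.
\end{aligned}
\label{split}
\end{equation}
Each component is again of the form \eqref{det}. Its functionals are $\ell_i(f)=(f,x^i)$, except that $\ell_0(f)=f(0)$ in cases $A,C$ and $\ell_1(f)=f'(0)$ in cases $B,C$. For $k=1$ the components $B,C$ are zero. Put
\[
\La=\sum_{k\ge1}\Delta_k=\La^0+M\La^A+N\La^B+MN\La^C,\qquad \La^X=\sum_{k\ge1}\Delta_k^X .
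\]
By (a), these sums are finite on every polynomial.

\begin{proposition}\label{gram}
We have $\La y_n=(\om_1+\dots+\om_n)y_n$ for all $n\ge0$. In particular, $\La$ is symmetric for $\langle\cdot,\cdot\rangle$, and $\La^0=-\cL$.
\end{proposition}

\begin{proof}
By (c), $\Delta_ky_n=\om_ky_n$ for $k\le n$, and by (a), $\Delta_ky_n=0$ for $k>n$. So $\La$ is diagonal in the orthogonal basis $(y_n)$. For $M=N=0$ we get $\La^0L_n^\al=nL_n^\al$.
\end{proof}

It remains to identify the eigenvalues and the other three components.

\begin{proposition}\label{eig}
For $X=A,B,C$ and $n\ge0$ we have $\om_1^X+\dots+\om_n^X=\la_n^X$.
\end{proposition}

\begin{proof}
Fix $k\ge1$ and put $b_r=\binom{k+\al}{a+r}$. Since $\la_0^X=0$, we must show that $\om_k^X=\la_k^X-\la_{k-1}^X$. By Pascal's rule, these three differences are
\begin{equation}
b_0,\qquad \frac{(a+1)b_2+b_1}{a},\qquad \frac1a\sum_{j=0}^{a+1}c_jb_{j+1}.
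\label{diff}
\end{equation}
The number $\om_k$ is a quotient of two Gram determinants, so it can be computed in any basis. In the orthonormal Laguerre basis,
\[
\om_k=\det(I+Muu^T+Nvv^T)=(1+M|u|^2)(1+N|v|^2)-MN(u\cdot v)^2,
\]
where $u,v\in\mathbb{R}^k$ list the values and the derivatives of the basis at $0$. By \eqref{lag}, $u_i^2=\binom{i+\al}{i}$ and $v_i=-iu_i/a$. From
\[
\sum_{i<k}i(i-1)\cdots(i-r+1)\,u_i^2=(a)_r\sum_{i<k}\binom{i+\al}{\al+r}=(a)_r\,b_r
\]
we obtain $|u|^2=b_0$, $u\cdot v=-b_1$ and $|v|^2=((a+1)b_2+b_1)/a$. This settles cases $A$ and $B$. Since $(a+1)b_1=(k-1)b_0$ and $(a+2)b_2=(k-2)b_1$, it also gives
\begin{equation}
\om_k^C=b_0b_1\Big[\frac{(a+1)(k-2)}{a(a+2)}+\frac1a-\frac{k-1}{a+1}\Big]
=\frac{(k+a)\,b_0b_1}{a(a+1)(a+2)}.
\label{omC}
\end{equation}
For $k=1$, both \eqref{omC} and the last expression in \eqref{diff} vanish. For $k\ge2$ we have $c_jb_{j+1}=\frac{b_1}{a+2}\binom{a+2}{j+1}\binom{k-2}{j}$. By \eqref{van}, the last expression in \eqref{diff} is then $\frac{b_1}{a(a+2)}\binom{k+a}{a+1}$, which equals \eqref{omC}.
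\end{proof}

\begin{proposition}\label{AC}
We have $\La^A=-\cA$ and $\La^C=-\cC$ on $\PP$.
\end{proposition}

\begin{proof}
All four operators annihilate constants, so it suffices to compare them on $\phi_n=xL_{n-1}^{a+1}$, $n\ge1$. Let also $\psi_k=xL_{k-2}^{a+2}$, $k\ge2$. Laguerre orthogonality gives
\[
(\phi_n,x^i)=0\quad(1\le i<n),\qquad (\psi_k,x^i)=0\quad(2\le i<k).
\]
Thus the functionals of $\Delta_k^A$ annihilate $\phi_n$ for $k\le n$. Those of $\Delta_k^C$ annihilate $\phi_n-\phi_n'(0)\psi_k/\psi_k'(0)$ for $2\le k\le n$, and $\Delta_k^C\psi_k=0$ by (a). Moreover $\psi_k'(0)=\binom{k+a}{a+2}$, so \eqref{omC} gives $\om_k^C/\psi_k'(0)=\binom{k+\al}{a}/(a(a+1))$. Applying (c) and summing over $k$, we find
\begin{equation}
\La^A\phi_n=\la_n^A\phi_n,\qquad
\La^C\phi_n=\la_n^C\phi_n-\frac{\phi_n'(0)}{a(a+1)}\sum_{k=2}^n\binom{k+\al}{a}\psi_k .
\label{LaC}
\end{equation}

For the differential operators, introduce the compositions $S=D^{a+1}x^a$ and $J_j=E^jx^jD^j$, in which powers of $x$ act by multiplication. Separating the two terms of $x+q_j$, we have
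\begin{equation}
-\cA=\frac{xE^{a+1}S}{(a+1)!},\qquad
-a\,\cC=\sum_{j=0}^{a+1}\frac{c_j\,xE^{a+1}J_{j+1}S}{(a+2+j)!}+xE^{a+2}QDS,
\label{ACop}
\end{equation}
where
\[
Q=\sum_{j=0}^{a+1}\frac{c_jq_j}{(a+2+j)!}\,J_j=\frac1{(a+1)(a+1)!}\sum_{j=0}^{a}\binom{a+1}{j+1}\frac{J_j}{j!}.
\]
Iterating \eqref{lag} yields
\[
S\phi_n=(n)_{a+1}L_{n-1}^0,\qquad J_jL_r^0=j!\binom rjL_r^0,\qquad E^sL_r^0=L_r^s .
\]
Therefore
\[
xE^{a+1}J_jS\phi_n=(a+1+j)!\binom{n+a}{a+1+j}\phi_n .
\]
This shows that $-\cA\phi_n=\la_n^A\phi_n$, and that the sum over $j$ in \eqref{ACop} maps $\phi_n$ to $a\la_n^C\phi_n$. For the remaining term, $(n)_{a+1}=(a+1)!\,\phi_n'(0)$ and \eqref{van} give
\[
DS\phi_n=-(a+1)!\,\phi_n'(0)\sum_{r=0}^{n-2}L_r^0,\qquad
QL_r^0=\frac1{(a+1)(a+1)!}\binom{a+1+r}{a}L_r^0 .
\]
Since $xE^{a+2}L_r^0=\psi_{r+2}$, we conclude that $-\cC\phi_n$ is the second expression in \eqref{LaC}.
\end{proof}

This computation also explains the numbers $q_j$: they make the eigenvalue of $Q$ on $L_r^0$ proportional to $\om_{r+2}^A$.

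\begin{proposition}\label{B}
We have $\La^B=-\cB$ on $\PP$.
\end{proposition}

\begin{proof}
We show that both $Y=\La^B$ and $Y=-\cB$ have the following properties:
\begin{enumerate}
\item[(i)] $Yx^n=\la_n^Bx^n+{}$terms of lower degree;
\item[(ii)] the bilinear form $(Yf,g)-(a+1)f''(0)g'(0)$ is symmetric.
\end{enumerate}
This suffices. The difference $Z$ of two such operators lowers degrees, so $(ZL_n^\al,L_m^\al)=0$ for $m\ge n$. It is also symmetric for $(\cdot,\cdot)$, so the same holds for $m<n$, and $Z=0$.

For $\La^B$, property (i) follows from (a), (b) and Proposition \ref{eig}. By Proposition \ref{gram}, $\langle\La f,g\rangle$ is symmetric for $M=0$ and all $N\ge0$. Hence so is its coefficient of $N$, which is $(\La^Bf,g)-(\cL f)'(0)g'(0)$. As $(\cL f)'(0)=(a+1)f''(0)-f'(0)$, this is (ii).

The operator $\cB$ annihilates $1$ and $x$, and $\la_0^B=\la_1^B=0$. For $n\ge2$, carrying out the inner derivatives gives
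\begin{equation}
\begin{aligned}
-\cB[x^n]=\frac{(n+\al)!}{a\,(a+3)!\,(n-2)!}\Big\{&(a+1)(n+a)(n-2)\,xE^{a+3}[x^{n-1}]\\
&+(a+3)\big((n+a)\,xE^{a+2}-a(a+2)E^{a+1}\big)[\rho]\Big\},
\end{aligned}
\label{Bx}
\end{equation}
where $\rho=x^{n-1}+(2a+2)x^{n-2}$. Since $E$ preserves leading terms, (i) follows. For (ii) we use
\begin{equation}
\int_0^\infty e^{-x}x^\nu E^s[x^p]\,dx=\nu!\,(\nu-s+1)_p,\qquad \nu,s,p\in\mathbb{N}_0 .
\label{euler}
\end{equation}
For $s=0$ this is Euler's integral. The general case follows by induction on $s$, because $E[x^p]=x^p-px^{p-1}$ and $(z)_p-p\,(z)_{p-1}=(z-1)_p$.

Multiply \eqref{Bx} by $x^{m+\al}e^{-x}/\al!$ and integrate. By \eqref{euler}, the term with $E^{a+3}$ produces the factor $(m-2)(m-1)_{n-2}$, and each term with $\rho$ produces $(n+m+2a-1)(m-1)_{n-2}$. Thus, for $n\ge2$ and $m\ge0$,
\begin{equation}
-(\cB[x^n],x^m)=\frac{(n+\al)!\,(m+\al)!}{a!\,(a+3)!}\cdot\frac{(m-1)_{n-2}}{(n-2)!}\cdot\Pi(n,m)
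\label{Bmat}
\end{equation}
with the symmetric polynomial
\begin{align*}
\Pi(n,m)={}&(a+1)(n+a)(m+a)(n-2)(m-2)\\
&+(a+3)(n+m+2a-1)\big[(n+a)(m+a)-a(a+2)\big].
\end{align*}
For $n,m\ge2$ the middle factor of \eqref{Bmat} is $\binom{n+m-4}{n-2}$, so \eqref{Bmat} is symmetric. For $m\le1$ this factor vanishes unless $(n,m)$ is $(2,0)$, $(3,0)$ or $(2,1)$, and
\[
\Pi(2,0)=\Pi(3,0)=0,\qquad \Pi(2,1)=2(a+1)(a+2)(a+3).
\]
So the only nonzero entry with $\min(n,m)\le1$ is $-(\cB[x^2],x)=2(a+1)$. This is also the only nonzero value of $(a+1)f''(0)g'(0)$ on pairs of monomials, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{gram}, \ref{AC} and \ref{B},
\begin{equation}
\cL^{M,N}:=\cL+M\cA+N\cB+MN\cC=-\La\qquad\text{on }\PP .
\label{final}
\end{equation}
By Propositions \ref{gram} and \ref{eig}, $\La y_n=(n+M\la_n^A+N\la_n^B+MN\la_n^C)\,y_n$.
\end{proof}

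\section{Symmetry of the operator and eigenfunctions of its components}

The identity \eqref{final} gives the symmetry theorem \cite[Theorem 3.1(i)]{Ma} without any evaluation of boundary terms. We impose a growth condition so that the integrals exist.

\begin{corollary}
Let $f,g\in C^{4\al+10}[0,\infty)$, and suppose that their derivatives of orders $0,\dots,4\al+10$ grow at most polynomially. Then
\[
\langle\cL^{M,N}f,g\rangle=\langle f,\cL^{M,N}g\rangle .
\]
\end{corollary}

\begin{proof}
For polynomials this follows from \eqref{final} and Proposition \ref{gram}. In general, $\cL^{M,N}f$ is differentiable at $0$, because the coefficient of $D^{4\al+10}$ is a multiple of $x^{2\al+5}$. Every summand of $x^\al e^{-x}\cL^{M,N}f$ has the form $x^tD^s\{e^{-x}p(x)D^s[x^tf]\}$ with a polynomial $p$. Integration by parts therefore shows that the difference of the two sides depends only on finitely many derivatives of $f$ and $g$ at $0$. So we may replace $f$ and $g$ by their Taylor polynomials.
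\end{proof}

In the normalization of \cite{KM} one has $y_n=L_n^\al+MT_n+NU_n+MNV_n$, where $T_n,U_n,V_n$ do not depend on $M,N$. The equations for $U_n$ and $V_n$, which form the main step of the original proof \cite[Proposition 2.3]{Ma}, now follow from the theorem.

\begin{corollary}
The operators of Theorem \ref{main} are the only differential operators independent of $n,M,N$ for which \eqref{de} holds with the eigenvalues \eqref{ev}. In particular, they coincide with those of \cite{KKB}. Moreover,
\[
(\cA+\la_n^A)T_n=0,\qquad(\cB+\la_n^B)U_n=0,\qquad(\cC+\la_n^C)V_n=0 .
\]
\end{corollary}

\begin{proof}
Equation \eqref{de} prescribes the combined operator on a basis of $\PP$, and a differential operator is determined by its action on $\PP$. Comparing the coefficients of $M$, $N$ and $MN$ in the combined operator gives uniqueness. The three equations are the coefficients of $M^2$, $N^2$ and $M^2N^2$ in \eqref{de}.
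\end{proof}

\end{document}
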